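\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dc}{\mathcal{D}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\oplus}
\newcommand{\opn}{\operatorname}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\SOt}{\widetilde{\opn{SO}}{}^+}
\newcommand{\Ot}{\widetilde{\opn{O}}{}^+}

\title{The Kodaira dimension of the moduli of split-polarised generalised Kummer fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $d$, the Kodaira dimension of the moduli space of hyperk\"ahler fourfolds of generalised Kummer type with a split polarisation of degree $2d$. The space is of general type if and only if $d=7,10,11$ or $d\geq 14$. It is uniruled for $d=1,2,3,6$, and its Kodaira dimension is $0$ for $d=4,5,9$, is $1$ for $d=8,12$, and is $2$ for $d=13$.
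\end{abstract}

\section{Introduction}
\subsection{Overview}
For $d\geq1$, let $\dc_L$ be the symmetric domain of the lattice
\[
L=2U\op\la-6\ra\op\la-2d\ra .
\]
Hyperk\"ahler fourfolds of generalised Kummer type with a polarisation of degree $2d$ and divisor $1$ (a \emph{split} polarisation) are parametrised by an open subset of an orthogonal modular fourfold $\fc_d=\dc_L/\Gamma$.

The Kodaira dimension of orthogonal modular varieties is best understood in large dimension \cite{Kondo,GHSK3,Ma}, where there are compactifications with canonical singularities. By Horinaga and Maeda \cite{HM} these exist from dimension $6$ onwards, but the fourfolds $\fc_d$ have non-canonical singularities. Dawes \cite[Theorem 11.3]{Dawes} used Hirzebruch--Mumford volumes to bound the conditions imposed by these singularities and by the branch divisor. He proved that $\fc_d$ is of general type for odd square-free $d>2.5112\times10^{29}$ and for prime $d>3468755940829$. At the other end, Barros, Beri, Flapan and Williams \cite{BBFW} showed that $\fc_1$ is uniruled.

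Our main result (Theorem \ref{main}) gives the Kodaira dimension in every degree:
\[
\begin{array}{c|c|c|c|c|c}
d & 1,2,3,6 & 4,5,9 & 8,12 & 13 & 7,10,11\text{ and }d\geq14\\ \hline
\kappa(\fc_d) & -\infty & 0 & 1 & 2 & 4
\end{array}
\]
It also settles split polarisations of degree $6$ on varieties of generalised Kummer type of any dimension. We do not treat non-split polarisations.

Like Dawes, we obtain general type by applying the low-weight cusp form trick of \cite{GHSK3} to a Gritsenko lift of weight $3$. The new point is that both of the obstructions estimated in \cite{Dawes} are absent: the relevant forms vanish automatically along the branch divisor and, to high order, along the non-canonical locus. A single lift is therefore enough, and we build one from the theta quarks of Gritsenko, Skoruppa and Zagier \cite{GSZ}.

This leaves ten values of $d$. For these we bound the plurigenera through the leading Fourier--Jacobi coefficient, an idea due to Aoki \cite{Aoki}. We combine it with the vanishing along further toroidal boundary divisors, in the spirit of \cite{PY}. When the leading coefficient is expanded in division polynomials, these conditions become linear inequalities that can be solved by hand.

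\subsection{Structure of the paper}
In \S\ref{modsec} and \S\ref{torsec}, we describe $\Gamma$ and the modular forms that come from pluricanonical forms. In \S\ref{singsec}, we locate the non-canonical singularities. In \S\ref{branchsec}, we deal with the branch divisor. In \S\ref{extsec}, we show that the singularities impose no conditions. In \S\ref{cuspsec}, we construct cusp forms of weights $3$ and $4$. In \S\ref{obssec}, we bound the plurigenera for small $d$, and in \S\ref{13sec} we construct an extra pluricanonical form for $d=13$. The main theorem is deduced in \S\ref{gtsec}.

\section{Moduli of generalised Kummer fourfolds}\label{modsec}
\subsection{Lattices and orthogonal groups}
For an even lattice $S$ we write $D(S)=S^\vee/S$ and $Q(x)=(x,x)/2$. The divisor $\opn{div}(x)$ of $x\in S$ is the positive generator of $(x,S)$, and $\sigma_x$ is the reflection in $x$. If $S$ has signature $(2,n)$, then $\opn O^+(S)$ is the group of isometries preserving the domain $\dc_S$. Its subgroup acting trivially on $D(S)$ is $\Ot(S)$, and $\SOt(S)=\Ot(S)\cap\opn{SO}(S)$. An inclusion $S\subset S'$ of such lattices induces $\SOt(S)\subset\SOt(S')$ \cite[Lemma 7.1]{Handbook}.

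For isotropic $\epsilon$ and $x\perp\epsilon$, the Eichler transvection is
\[
t(\epsilon,x):y\mapsto y+(\epsilon,y)x-(x,y)\epsilon-Q(x)(\epsilon,y)\epsilon .
\]
It lies in $\SOt(S)$ if $\epsilon,x\in S$, and it depends only on $\epsilon\wedge x$. If $2U\subset S$, then the primitive isotropic vectors of divisor $1$ form one $\SOt(S)$-orbit, by the Eichler criterion \cite[Proposition 3.3]{GHSab}.

\subsection{The modular group $\Gamma$}
Let $e_1,f_1,e_2,f_2$ be a standard basis of $2U\subset L$. Let $w$ and $v$ generate $\la-6\ra$ and $\la-2d\ra$, so that $D(L)$ is generated by $w^*=w/6$ and $v^*=v/2d$. The polarised monodromy group is
\[
\Gamma=\{g\in\opn O^+(L)\mid gv^*\equiv v^*,\ gw^*\equiv\det(g)w^*\}=\la\SOt(L),\sigma_w\ra
\]
\cite[Proposition 2.1]{Dawes}, and each component of the moduli space is an open subset of $\fc_d=\dc_L/\Gamma$ \cite[Theorem 3.10]{Handbook}. As $-\sigma_v\in\Gamma$, we have
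\begin{equation}\label{pmG}
\pm\Gamma=\la\SOt(L),\sigma_w,\sigma_v\ra .
\end{equation}
An element of $\pm\Gamma$ acts on $D(L)$ as $\pm1$ if its determinant is $1$, and as $\sigma_w$ or $\sigma_v$ otherwise. A \emph{mirror} is a divisor $u^\perp\subset\dc_L$ with $\sigma_u\in\pm\Gamma$. The mirrors are the ramification divisors of $\dc_L\to\fc_d$, and the ramification index is $2$ \cite[Corollary 2.13]{GHSK3}.

\subsection{Modular forms}
We write $M_l(\Gamma,\det^k)$ and $S_l(\Gamma,\det^k)$ for the modular forms and cusp forms of weight $l$ and character $\det^k$, and put $\ee(t)=e^{2\pi it}$.

Let $L_1=\la e_2,w,v,f_2\ra$. We write $x=(N,y_1,y_2,M)$ for a vector on this basis and $\ell=[n,r_1,r_2,m]$ for a vector of $L_1^\vee$ on the dual basis. The pairing is then the dot product $\ell\cdot x$, and
\[
Q(x)=NM-3y_1^2-dy_2^2,\qquad Q(\ell)=nm-\frac{r_1^2}{12}-\frac{r_2^2}{4d}.
\]
The map $Z\mapsto[f_1+Z-Q(Z)e_1]$ identifies a tube domain in $L_1\otimes\CC$ with $\dc_L$. Let $Z=(\tau,z_1,z_2,\omega)$, $q=\ee(\tau)$, $\zeta_i=\ee(z_i)$ and $s=\ee(\omega)$. A modular form has expansions
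\[
G=\sum_\ell A(\ell)\,\ee(\ell\cdot Z)=\sum_{m\geq0}\phi_m(\tau,z_1,z_2)s^m ,
\]
where $\phi_m$ is a Jacobi form of index $(3m,dm)$ in $(z_1,z_2)$.

The \emph{norm} of a term $q^n\zeta_1^{r_1}\zeta_2^{r_2}$ in a weak Jacobi form of index $(3,d)$ is $Q([n,r_1,r_2,1])$. Its coefficient $c(n,r)$ depends only on the norm and on $r=(r_1,r_2)$ modulo $(6,2d)$. The Jacobi form is a cusp form if all its terms have positive norm.

\begin{thm}[{\cite{Gri94}, \cite[Theorem 14.3]{Borcherds}}]\label{lift}
A Jacobi cusp form $\phi$ of weight $l\geq3$ and index $(3,d)$ is the first Fourier--Jacobi coefficient of a cusp form $\opn{Lift}(\phi)$ of weight $l$ for $\Ot(L)$, with
\[
A([n,r,m])=\sum_{a\mid(n,r,m)}a^{l-1}c(nm/a^2,r/a).
\]
At any $0$-dimensional cusp, the Fourier coefficient of $\opn{Lift}(\phi)$ at a primitive exponent $\ell$ is a linear combination of coefficients of $\phi$ of norm $Q(\ell)$.
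\end{thm}

In particular $\opn{Lift}(\phi)$ has character $\det$ on $\Gamma$ if $\phi$ is odd in $z_1$, and trivial character if $\phi$ is even in $z_1$.

\section{Toroidal compactifications}\label{torsec}
\subsection{Charts and boundary divisors}
A primitive isotropic vector $\epsilon\in L$ defines a boundary point of $\dc_L$. It realises $\dc_L$ as a tube domain in $L_\epsilon\otimes\CC$, where $L_\epsilon=(\epsilon^\perp\cap L)/\ZZ\epsilon$, and $t(\epsilon,x)$ acts as translation by $x$.

\begin{lemma}\label{transl}
For $x\in L_\epsilon\otimes\QQ$, we have $t(\epsilon,x)\in\pm\Gamma$ if and only if $x\in L_\epsilon$.
\end{lemma}
\begin{proof}
If $t(\epsilon,x)\in\pm\Gamma$, it acts on $D(L)$ as $\pm1$. The sign is $+$, because the action is unipotent and $3$ divides $|D(L)|$. Hence $(x,y)\in\ZZ$ for all $y\in L^\vee\cap\epsilon^\perp$. These $y$ map onto $L_\epsilon^\vee$, so $x\in L_\epsilon$. The converse is clear.
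\end{proof}

Fix a projective toroidal compactification $\overline\fc_d$ whose fans are regular for the lattices $L_\epsilon$ \cite{AMRT}, and a resolution $\widetilde\fc_d$ with canonical class $K$. By a \emph{chart} we mean $\dc_L$ or one of the partial compactifications from which $\overline\fc_d$ is built. The charts are smooth, and $\overline\fc_d$ is locally the quotient of a chart by a finite group induced by elements of $\pm\Gamma$.

For $x\neq0$ in the closed positive cone of $L_\epsilon$ and a modular form $G$, let $\nu_x(G)$ be the minimum of $\ell\cdot x$ over the exponents $\ell\in L_\epsilon^\vee$ of $G$ at $\epsilon$. If $x$ is the primitive generator of a ray of the fan, then $\nu_x(G)$ is the order of $G$ along the corresponding boundary divisor. Isotropic rays give the divisors above the boundary curves. A cusp form has $\nu_x\geq1$ for all $x$.

\subsection{Admissible forms}
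\begin{defn}
A modular form $G$ for $\Gamma$ of even weight and character $\det^k$ is \textbf{$k$-admissible} if it vanishes to order at least $k$ along every mirror, and $\nu_x(G)\geq k$ for all $\epsilon$ and $x$.
\end{defn}

Let $\lambda$ be the pull-back to $\widetilde\fc_d$ of the $\QQ$-line bundle of weight $1$ forms on the Baily--Borel compactification. It is big.

\begin{lemma}\label{necessary}
Let $j\geq0$ be zero or sufficiently divisible. Every section of $kK+2j\lambda$ has the form $G\,(dZ)^{\otimes k}$, where $G$ is $k$-admissible of weight $4k+2j$.
\end{lemma}
\begin{proof}
The pull-back to $\dc_L$ has this form with $G\in M_{4k+2j}(\Gamma,\det^k)$, and it vanishes to order $k$ on the ramification divisors. The space of sections does not depend on the fans, so we may assume that a given $x$ spans a ray. The volume form $dZ$ has a simple pole along the corresponding divisor, and so $\nu_x(G)\geq k$.
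\end{proof}

\begin{lemma}\label{surfaces}
Suppose that $G\in M_{4k}(\Gamma,\det^k)$ satisfies $\nu_x(G)\geq k$ for all $\epsilon$ and all isotropic $x$. Let $S\subset L$ be a sublattice. Then $G$ vanishes along $\dc_S$ to order at least $8k$ if $S\cong2U$, and to order at least $k$ if $S\cong U\op U(4)$.
\end{lemma}
\begin{proof}
Identify $S=U\op U(N)$ with the integral $2\times2$ matrices whose lower left entry is divisible by $N$, with $Q=\det$. Left multiplication embeds $\Gamma_1(N)$ in $\SOt(S)\subset\Gamma$, acting on the first factor of $\dc_S=\HH\times\HH$.

Suppose that $G$ vanishes to order exactly $m$ along $\dc_S$. Take a non-zero Taylor coefficient of order $m$ in the normal directions, and give the second variable a general value. We obtain a non-zero modular form of weight $4k+m$ for $\Gamma_1(N)$.

Unipotent elements of $\Gamma_1(N)$ act as $t(\epsilon,x)$ with $x$ isotropic. So this form has order at least $k$ at each regular cusp and at least $k/2$ at each irregular cusp. For $N=1$ the valence formula gives $(4k+m)/12\geq k$. The group $\Gamma_1(4)$ has two regular cusps and one irregular cusp, and we get $(4k+m)/2\geq5k/2$.
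\end{proof}

\section{Non-canonical singularities in $\overline\fc_d$}\label{singsec}
Suppose that $g\in\pm\Gamma$ fixes a point $p$ of a chart, with eigenvalues $\ee(a_i)$ on the tangent space, where $0\leq a_i<1$. Its Reid--Tai sum is $\Sigma(g)=\sum a_i$.

\begin{proposition}\label{sings}
Assume $d\nmid9$. If $g$ acts non-trivially and $\Sigma(g)<1$, then one of the following holds.
\begin{enumerate}
\item[(a)] $g$ acts as a reflection of order $2$ in the closure of a mirror.
\item[(b)] $\Sigma(g)\geq2/3$, and $p$ lies in the closure of $\dc_S$ for a $g$-invariant sublattice $S\cong2U$. This closure is smooth, and $g$ acts on its normal space by a primitive sixth root of unity.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Above a boundary point.} Here we follow the appendix of \cite{Ma}. We may assume $g\epsilon=\epsilon$. Then $g$ acts on the torus $L_\epsilon\otimes\CC^*$ by some $\gamma\in\opn O(L_\epsilon)$ followed by a translation. The point $p$ lies in the orbit of a cone whose generators are permuted by $\gamma$. Their sum is a positive vector, so $\gamma$ has finite order.

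On the tangent space of the orbit, $g$ acts by the real matrix induced by $\gamma$. On the normal space it acts by a monomial matrix, in which a cycle of length $l$ contributes at least $(l-1)/2$ to $\Sigma(g)$. Hence $\Sigma(g)\geq\frac12\opn{rank}(\gamma-1)$.

By Lemma \ref{transl} we have $\gamma\neq1$, so the rank is $1$ and $\gamma^2=1$. By the same lemma $g$ acts as an involution, and so as a reflection. It either acts non-trivially on the orbit or exchanges two boundary divisors. Its fixed locus is therefore not a boundary divisor, and (a) holds.

\textbf{Elsewhere.} The eigenvalues of $g$ on $L$ are roots of unity, which we label $\alpha,\overline\alpha,\beta_1,\dots,\beta_4$ as follows. At an interior point, $\alpha$ is the eigenvalue on the line $p$, and the tangent eigenvalues are $\beta_i/\alpha$. Above a boundary curve, $\alpha$ is the automorphy factor of $g$ on the curve, $\beta_3=\overline\alpha$ and $\beta_4=\alpha$. The tangent eigenvalues are then $\beta_1/\alpha,\beta_2/\alpha,\beta_3/\alpha$ and one more, in the direction normal to the boundary \cite[(8.2)]{Kondo}, \cite[\S2]{GHSK3}.

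Replacing $g$ by $-g$ if necessary, write $\alpha^{-1}=\ee(t)$ with $0\leq t<1/2$, and $\beta_i=\ee(t_i)$ with $-1/2<t_i\leq1/2$. In both cases
\[
1>\Sigma(g)\geq\Sigma_0:=\sum_{i=1}^4\{t+t_i\}.
\]
A pair of eigenvalues $\ee(\pm t')$ with $t<t'\leq1/2$ would contribute $1+2t$ to $\Sigma_0$. So $|t_i|\leq t$, except that one $\beta_i$ may equal $-1$. We get $\Sigma_0=4t+1/2$ if $-1$ occurs and $\Sigma_0=4t$ otherwise. Thus $t<1/4$, and every eigenvalue other than $-1$ has positive real part. The set of eigenvalues is Galois invariant, so these eigenvalues have order $1$ or $6$. Hence $t=0$ or $t=1/6$.

An element that fixes $p$ and has all eigenvalues $1$ is the identity or, above a boundary curve, a transvection $t(\epsilon,x)$ belonging to the isotropic plane of the curve. It acts trivially on the chart by Lemma \ref{transl}. So if $t=0$, then exactly one $\beta_i$ is $-1$ and $g$ acts as an involution. It is a reflection, and it is non-trivial on the boundary if $p$ lies there. This gives (a).

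If $t=1/6$, then $-1$ does not occur, $\Sigma_0=2/3$ and $(g^6-1)^2=0$. The polynomials $\Phi=X^2-X+1$ and $X-1$ generate the unit ideal of $\ZZ[X]$. Hence $L$ is the orthogonal direct sum of $S=\ker\Phi(g)^2$ and $T=\ker(g-1)^2$. As $S\otimes\CC$ contains the line $p$ or the isotropic plane of the curve, $T$ is negative definite and $g|_T=1$.

Since $\det g=1$, the action of $g$ on $D(L)=D(S)\op D(T)$ is $\pm1$. If it were $-1$, then $9D(S)=0$ and $2D(T)=0$, and $d$ would divide $9$. So it is $1$, and $D(S)$ is killed by $\Phi(1)^2=1$. An even unimodular lattice of signature $(2,m)$ with $m\leq4$ is $2U$.

In coordinates adapted to $L=S\op T$, the closure of $\dc_S$ is cut out by the two coordinates on $T\otimes\CC$. The element $g$ multiplies these by a function equal to $\alpha^{-1}$ at $p$. They therefore vanish at $p$, and (b) holds.
\end{proof}

\section{The branch divisor of $\fc_d$}\label{branchsec}
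Let $S_0=\la e_1,f_1,e_2,f_2,w\ra=2U\op\la-6\ra$. It contains the sublattice
\[
S_1=\la e_1,f_1,2e_2,f_2,w\ra\cong U\op U(2)\op\la-6\ra
\]
with index $2$.

\begin{lemma}\label{noform}
There is no non-zero cusp form of weight $3$ for $\SOt(S_1)$.
\end{lemma}
\begin{proof}
Suppose that $f$ is one. Let $\mathcal N=\prod f\circ g$, where $g$ runs over the $I$ cosets of $\SOt(S_1)$ in $\Ot(S_0)$. This is a non-zero form of weight $3I$ for $\Ot(S_0)$.

Let $t=t(e_1,f_2)$ be the translation $\omega\mapsto\omega+1$. For $g\in\Ot(S_0)$, the lattice $\la ge_1,gf_2\ra$ meets $S_1$ in a sublattice of index at most $2$, so $gt^2g^{-1}\in\SOt(S_1)$. Hence every factor of $\mathcal N$ is $O(s^{1/2})$. The factor $f$ is $O(s)$, because $t\in\SOt(S_1)$. The leading term $\phi_\mu s^\mu$ of $\mathcal N$ therefore has $\mu>I/2$.

As $\mathcal N$ is symmetric in $\tau$ and $\omega$, the quotient $\phi_\mu/\eta^{24\mu}$ is a weak Jacobi form of weight $3I-12\mu$ and index $3\mu$. A non-zero weak Jacobi form of index $m$ has weight at least $-2m$ \cite[\S9]{EZ}. Thus $\mu\leq I/2$, a contradiction.
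\end{proof}

\begin{proposition}\label{mirrors}
Every $F\in S_3(\Gamma,\det)$ vanishes on all mirrors.
\end{proposition}
\begin{proof}
If $\sigma_u\in\Gamma$, then $F\circ\sigma_u=-F$ and $F$ vanishes on $u^\perp$.

Suppose instead that $-\sigma_u\in\Gamma$, so that $\sigma_u$ acts on $D(L)$ as $\sigma_v$. Let $S=u^\perp\cap L$. Embed $L$ in $4U$ by $w=e_3-3f_3$ and $v=e_4-df_4$. Its complement is spanned by $h_0=e_3+3f_3$ and $h=e_4+df_4$. By \cite[Corollary 1.5.2]{Nikulin}, $\sigma_u$ extends to an involution of $4U$ which fixes $h_0$ and negates $h$. The anti-invariant lattice $\Lambda^-$ is $2$-elementary of rank $2$, and $S=(\Lambda^-\op\ZZ h_0)^\perp$.

It follows that $D(S)\cong(\ZZ/2)^a\op\ZZ/3$ with $a\leq3$, and that the $3$-part of the discriminant form is that of $\la-6\ra$. As $S$ is even of rank $5$, $a$ is odd. A $2$-elementary form of odd length is determined by its length and its signature modulo $8$ \cite[\S3.6]{Nikulin}. So $S$ has the discriminant form of $S_0$ or $S_1$, and $S\cong S_0$ or $S_1$ by \cite[Corollary 1.13.3]{Nikulin}.

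In either case $F|_{\dc_S}$ is a cusp form of weight $3$ for $\SOt(S_1)$. It is zero by Lemma \ref{noform}.
\end{proof}

\section{An extension criterion}\label{extsec}
\begin{thm}\label{extend}
Assume $d\nmid9$. Suppose that $G\in M_{4k}(\Gamma,\det^k)$ vanishes to order at least $k$ along all mirrors and all boundary divisors of the charts. Then $\Omega=G\,(dZ)^{\otimes k}$ is a regular pluricanonical form on $\widetilde\fc_d$.
\end{thm}
\begin{proof}
We use the argument behind the Reid--Tai criterion \cite{Tai}, keeping track of the zeros of $G$. By assumption, $\Omega$ is holomorphic on every chart.

Let $C\subset\widetilde\fc_d$ be a prime divisor. Near the image of a general point of $C$, write $\overline\fc_d=V/H$ with $V$ open in a chart and $H$ finite. Let $C'$ be a divisor above $C$ in the normalisation of $V\times_{V/H}\widetilde\fc_d$. Its inertia group is cyclic of some order $r$, and
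\[
\opn{ord}_{C'}\Omega=r\opn{ord}_C\Omega+k(r-1).
\]
We may assume $r>1$. Let $g$ be the generator which multiplies a local equation of $C'$ by $\ee(1/r)$. A holomorphic function $y$ with $g^*y=\ee(a)y$ and $0\leq a<1$ then has $\opn{ord}_{C'}y\geq ra$.

At the image in $V$ of a general point of $C'$, choose coordinates $y_i$ which diagonalise $g$, and write $\Omega=h\,(dy_1\wedge\dots\wedge dy_4)^{\otimes k}$. The form $\bigwedge dy_i/y_i$ has at most a simple pole along $C'$, so
\[
\opn{ord}_{C'}\Omega\geq\opn{ord}_{C'}h+k(r\Sigma(g)-1).
\]
It is therefore enough to show that $\opn{ord}_{C'}h\geq kr(1-\Sigma(g))$.

This is trivial if $\Sigma(g)\geq1$. In case (a) of Proposition \ref{sings}, we have $r=2$, $\Sigma(g)=1/2$ and $\opn{ord}_{C'}h\geq k$. In case (b), the ideal of the closure of $\dc_S$ is generated by two functions of order at least $r/6$ along $C'$. Lemma \ref{surfaces} then gives $\opn{ord}_{C'}h\geq8kr/6>kr/3$.
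\end{proof}

\begin{cor}\label{trick}
If $d\nmid9$ and $S_3(\Gamma,\det)\neq0$, then $\fc_d$ is of general type.
\end{cor}
\begin{proof}
Take $0\neq F\in S_3(\Gamma,\det)$. By Proposition \ref{mirrors} and Theorem \ref{extend}, the space $F^kM_k(\Gamma,1)$ embeds in $H^0(kK)$. For sufficiently divisible $k$, its dimension grows like $k^4$.
\end{proof}

\section{Low-weight cusp forms}\label{cuspsec}
\subsection{Theta blocks}
Let $\vartheta(z)=\sum_{\lambda\in\ZZ+1/2}(-1)^{\lambda-1/2}q^{\lambda^2/2}\ee(\lambda z)$ be the odd Jacobi theta function. A \emph{list} will mean a sequence of $m=8$ or $9$ non-zero vectors $p_i\in\ZZ^2$ such that $\sum(p_i\cdot z)^2=6z_1^2+2dz_2^2$. The theta block \cite{GSZ}
\[
\Theta=\eta^{24-3m}\prod_{i=1}^m\vartheta(p_i\cdot z)
\]
is a non-zero weak Jacobi form of weight $12-m$, index $(3,d)$ and trivial character. Each of its terms $q^n\zeta^r$ satisfies
\begin{equation}\label{terms}
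r=\sum\lambda_ip_i,\qquad n\geq1+\frac12\sum\left(\lambda_i^2-\frac14\right)\qquad\text{for some }\lambda_i\in\ZZ+\tfrac12 .
\end{equation}
The norm of the term is the minimum of $n+r\cdot\xi+3\xi_1^2+d\xi_2^2$ over $\xi\in\RR^2$. Completing the square gives the criterion of \cite{GSZ}: $\Theta$ is a cusp form if
\begin{equation}\label{cuspcrit}
\sum_i\left(\{p_i\cdot\xi\}-\tfrac12\right)^2>\frac{m-8}4\qquad\text{for all }\xi\in\RR^2 .
\end{equation}

\subsection{Cusp forms of weight $3$}
Let $\mathcal Q$ be the set of values of $a^2+ab+b^2$ with $a,b\in\ZZ$ and $ab(a+b)\neq0$. It contains $3,7,12,13,19,21,28$ and $39$. We use products of three theta quarks, which are specialisations of the Jacobi form for $3A_2$ in \cite{Gri10}.

\begin{lemma}\label{quarks}
Suppose that $d=c^2+N_1+N_2$, where $c\in\ZZ$ and $N_1,N_2\in\mathcal Q$ are not all divisible by $3$. Then $S_3(\Gamma,\det)\neq0$.
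\end{lemma}
\begin{proof}
Write $N_i=a_i^2+a_ib_i+b_i^2$ and take the list formed by the three triples
\[
(1,c),\ (1,-c),\ (2,0)\qquad\text{and}\qquad(0,a_i),\ (0,b_i),\ (0,a_i+b_i)\quad(i=1,2).
\]
The theta block has weight $3$ and is odd in $z_1$. By Theorem \ref{lift}, it suffices to check \eqref{cuspcrit}.

For real $y,y'$, the numbers $\{y\}-\frac12$, $\{y'\}-\frac12$ and $\frac12-\{y+y'\}$ have sum $\pm\frac12$. The sum of their squares is therefore at least $\frac1{12}$, with equality only if $y\equiv y'\equiv\pm\frac13\bmod\ZZ$. So \eqref{cuspcrit} can fail only if $2c\xi_2\in\ZZ$ and $a_i\xi_2\equiv b_i\xi_2\equiv\pm\frac13$ for both $i$. Then $\xi_2$ is rational with denominator divisible by $3$. Hence $3$ divides $c$ and $a_i-b_i$, and so also $N_1$ and $N_2$.
\end{proof}

\begin{proposition}\label{wt3}
If $d=7,10,11$ or $d\geq14$, then $S_3(\Gamma,\det)\neq0$.
\end{proposition}
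\begin{proof}
Each column of the table
\[
\begin{array}{c|c|c|c|c|c}
d & 0\bmod4 & 2\bmod4 & 3\bmod4 & 1\bmod8 & 5\bmod8\\ \hline
N_2 & 13,\,21 & 3,\,7 & 12,\,28 & 3,\,19 & 7,\,39
\end{array}
\]
contains two elements of $\mathcal Q$ which are distinct modulo $3$. Let $N_2$ be the smallest entry in the column of $d$ with $3\nmid d-N_2$. Then $d-N_2\equiv3\bmod4$ or $6\bmod8$, so $d-N_2$ is not a sum of two squares.

Suppose that $d>N_2$. By a theorem of Dirichlet, every positive integer prime to $3$ has the form $c^2+y^2+3z^2$ (see \cite{Dickson}). Write $d-N_2$ in this way. Then $N_1=y^2+3z^2$ is not a square, and it equals $a^2+ab+b^2$ for $(a,b)=(y-z,2z)$. Hence $N_1\in\mathcal Q$, and Lemma \ref{quarks} applies.

The values of $d$ in the statement for which $d<N_2$ are $7,11,15,16,27$ and $37$. For these we apply Lemma \ref{quarks} to
\begin{align*}
7&=1+3+3,&11&=1+3+7,&15&=1+7+7,\\
16&=1+3+12,&27&=1+13+13,&37&=4+12+21.\qedhere
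\end{align*}
\end{proof}

\subsection{Cusp forms of weight $4$}
If $2d=2c^2+b_1^2+b_2^2+6$ with $b_1b_2\neq0$, consider the list
\[
(2,0),\ (1,c),\ (1,-c),\ (0,b_1),\ (0,b_2),\ (0,2),\ (0,1),\ (0,1).
\]
It satisfies \eqref{cuspcrit}, because $\{\xi_2\}$ and $\{2\xi_2\}$ cannot both equal $\frac12$. Its theta block is odd in $z_1$, so it lifts to a form $F[c;b_1,b_2]\in S_4(\Gamma,\det)$. By Freitag's criterion \cite[Ch.~III, \S2]{Freitag}, \cite[\S1]{GHSK3}, every element of $S_4(\Gamma,\det)$ gives a canonical form on $\widetilde\fc_d$. We use the following parameters.
\[
\begin{array}{c|c|c|c|c|c|c}
d&4&5&8&9&12&13\\ \hline
{[c;b_1,b_2]}&[0;1,1]&[1;1,1]&[2;1,1]&[1;3,1]&[2;3,1]&[0;4,2]\\
&&&[0;3,1]&&[0;3,3]&[1;3,3]\\
&&&&&&[3;1,1]
\end{array}
\]
Theta blocks in the same column have different zeros, so no two are proportional. This proves the following.

\begin{proposition}\label{wt4}
We have $\kappa(\fc_d)\geq0$ for $d=4,5,9$, and $\kappa(\fc_d)\geq1$ for $d=8,12,13$.
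\end{proposition}

\section{Obstruction calculations}\label{obssec}
The reflection $\iota$ which exchanges $\tau$ and $\omega$ normalises $\Gamma$, so it acts on the $k$-admissible forms. It is enough to bound its two eigenspaces. Throughout this section, $k\geq1$ and $G\neq0$ is a $k$-admissible eigenform of $\iota$ of weight $4k+2j$. Its leading Fourier--Jacobi term is $\phi_\mu s^\mu$, where $\mu\geq k$.

\subsection{The leading coefficient}
Put
\[
\theta(z)=\frac{\vartheta(z)}{\eta^3}=(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\geq1}\frac{(1-q^n\zeta)(1-q^n\zeta^{-1})}{(1-q^n)^2},\qquad\zeta=\ee(z).
\]
Let $\wp=\frac1{12}+\frac{\zeta}{(1-\zeta)^2}+O(q)$ be the Weierstrass function divided by $(2\pi i)^2$, and let a prime denote $\zeta\,d/d\zeta$. Thus $\wp'=-\theta(2z)/\theta(z)^4$. Define
\[
\delta=\wp(z_1)-\wp(z_2)=-\frac{\theta(z_1+z_2)\theta(z_1-z_2)}{\theta(z_1)^2\theta(z_2)^2}.
\]
As functions of $z=z_2$, define $B=\wp'^2$ and the classical division polynomials
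\begin{equation}\label{divpol}
\begin{aligned}
\psi&=\frac{\theta(3z)}{\theta(z)^9}=B\,(\wp(z)-\wp(2z))=3\wp B-\tfrac14\wp''^2,\\
\chi&=\frac{\theta(4z)}{\theta(2z)\theta(z)^{12}}=\wp''\psi-B^2 .
\end{aligned}
\end{equation}
We call half the weight the \emph{degree}, so that $\delta,B,\psi,\chi$ have degrees $1,3,4,6$. By the Weierstrass equation and \eqref{divpol},
\[
R:=\CC[\wp(z_1),\wp(z_2),g_2,g_3]=\CC[\delta,\wp(z_2),\wp''(z_2),B]\subset\CC[\delta,B^{\pm1},\psi^{\pm1},\chi].
\]
So every $P\in R$ is a unique linear combination of monomials $\delta^aB^b\psi^c\chi^e$ with $a,e\geq0$ and $b,c\in\ZZ$.

\begin{lemma}\label{shape}
There is a homogeneous $P\in R$ of degree $(d-3)\mu-k+j$ such that
\[
\phi_\mu=\eta^{24\mu}\,\theta(z_1)^{6\mu}\,\theta(z_2)^{2d\mu}\,\big(\wp'(z_1)\wp'(z_2)\big)^k\,P .
\]
\end{lemma}
\begin{proof}
Define $P$ by the formula. As $\sigma_w,-\sigma_v\in\Gamma$, the form $\phi_\mu$ has parity $(-1)^k$ in each $z_i$. So $P$ is even and elliptic in each $z_i$.

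The divisors $z_i=\frac12$ are mirrors. Hence $\phi_\mu$ vanishes to order $k$ along them and, by modularity, at all non-zero half periods. Thus $P$ has poles only where $z_1$ or $z_2$ is a period. It is therefore a polynomial in $\wp(z_1)$ and $\wp(z_2)$ whose coefficients transform as modular forms for $\opn{SL}(2,\ZZ)$.

As $G$ is an eigenform of $\iota$, $\phi_\mu$ is divisible by $q^\mu$. So the coefficients are holomorphic at infinity, and $P\in R$. The degree follows by comparing weights.
\end{proof}

\subsection{Conditions from the boundary}
Let $x=(N,y_1,y_2,M)$ with $N>0$. Giving $q,\zeta_1,\zeta_2,s$ the values $N,y_1,y_2,M$ extends $\nu_x$ to a valuation on quotients of weak Jacobi forms times powers of $s$. The \emph{initial form} of a series is the finite sum of its terms of least value, and this notion extends to quotients.

\begin{lemma}\label{values}
Suppose that $0\leq y_1\leq y_2$ and $N/y_2\in\{2,\frac52,3,4\}$. For homogeneous $P\in R$,
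\[
\nu_x(P)=\min\big(y_1a+2y_2b+\min(N,3y_2)\,c+(N+y_2)e\big),
\]
where the minimum is over the monomials $\delta^aB^b\psi^c\chi^e$ of $P$.
\end{lemma}
\begin{proof}
The product formula for $\theta$ gives the following initial forms, where $\zeta=\zeta_2$.
\[
\begin{array}{c|c|c|c}
N/y_2&B&\psi&\chi\\ \hline
2&(\zeta-q/\zeta)^2&-q&-q(\zeta+q/\zeta)\\
5/2&\zeta^2&-q&-q\zeta\\
3&\zeta^2&\zeta^3-q&-q\zeta\\
4&\zeta^2&\zeta^3&\zeta^5-q\zeta
\end{array}
\]
The initial form of $\delta$ is $\zeta_1/(1-\zeta_1)^2$, $\zeta_1$ or $\zeta_1-\zeta_2$, according as $y_1=0$, $0<y_1<y_2$ or $y_1=y_2$. This proves the formula for a single monomial.

The quotient of two monomials of the same degree is a Laurent monomial in $\delta B/\psi$, $\psi^3/B^4$ and $\chi/B^2$. In each row of the table, the initial forms of the last two are algebraically independent functions of $q$ and $\zeta_2$. The initial form of the first involves $\zeta_1$. So the initial forms of the monomials of $P$ are linearly independent, and they cannot cancel.
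\end{proof}

For such $x$ we have $\nu_x(\theta(z_i)^2)=-y_i$ and $\nu_x(\wp'(z_i))=y_i$. If $Q(x)\geq0$, then admissibility gives
\begin{equation}\label{master}
k\leq\nu_x(\phi_\mu s^\mu)=(N+M-3y_1-dy_2)\mu+(y_1+y_2)k+\nu_x(P).
\end{equation}

\begin{proposition}
Every monomial $\delta^aB^b\psi^c\chi^e$ of the polynomial $P$ in Lemma \ref{shape} satisfies
\begin{align}
b+c+2e&\leq(\lceil d/3\rceil-2)\mu+j,\label{i1}\\
2b+2c+3e&\geq(\lfloor d/2\rfloor-2)\mu,\label{i2}\\
2b+3c+4e&\geq(\lfloor2d/3\rfloor-3)\mu,\label{i3}\\
b+c+e&\leq\lceil(d-5)/4\rceil\mu+j,\label{i4}\\
b+c+e&\geq\lfloor(d+2)/5\rfloor\mu-k-j.\label{i5}
\end{align}
\end{proposition}
\begin{proof}
Apply \eqref{master} and Lemma \ref{values} with $(N,y_1,y_2)$ equal to
\[
(3,1,1),\quad(2,0,1),\quad(3,0,1),\quad(4,1,1),\quad(5,1,2)
\]
in turn, and $M=\lceil(3y_1^2+dy_2^2)/N\rceil$. Then eliminate $a$ using $a+3b+4c+6e=(d-3)\mu-k+j$.
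\end{proof}

\subsection{Bounds for the plurigenera}
Inequalities \eqref{i1} and \eqref{i2} imply
\begin{equation}\label{i6}
0\leq e\leq(2\lceil d/3\rceil-\lfloor d/2\rfloor-2)\mu+2j.
\end{equation}

\begin{proposition}\label{uniruled}
If $d=1,2,3$ or $6$, then $\fc_d$ is uniruled.
\end{proposition}
\begin{proof}
For $d=2,3,6$, inequality \eqref{i6} gives $2j\geq\mu\geq k$. For $d=1$, the condition $\deg P\geq0$ gives $j\geq3k$. By Lemma \ref{necessary}, no positive multiple of $K+\frac12\lambda$ has a non-zero section. As $\lambda$ is big, $K$ is not pseudo-effective, and so $\widetilde\fc_d$ is uniruled by \cite{BDPP}.
\end{proof}

\begin{proposition}\label{upper}
We have $\kappa(\fc_d)\leq0$ for $d=4,5,9$. Moreover $\kappa(\fc_8)\leq1$ and $\kappa(\fc_{13})\leq2$.
\end{proposition}
\begin{proof}
Take $j=0$. For $d=4,5,8,9$ the right side of \eqref{i6} is zero. So $e=0$, and \eqref{i1} and \eqref{i2} are equalities. Thus $b+c=0$ for $d=4,5$, and $b+c=\mu$ for $d=8,9$. In all four cases \eqref{i5} gives $\mu=k$. Hence $G\mapsto\phi_k$ is injective on each eigenspace of $\iota$.

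Since $b+c$ and the degree are fixed, the coefficient of each power of $\delta$ in $P$ is a multiple of a single monomial $B^b\psi^c$. It has no pole at non-zero torsion points, so $b,c\geq0$. This leaves one monomial for $d=4,5$ and $k+1$ monomials for $d=8$. For $d=9$, inequality \eqref{i3} reads $2b+3c\geq3k$, which leaves only $(b,c)=(0,k)$.

For $d=13$, inequalities \eqref{i4} and \eqref{i5} give $3\mu-k\leq b+c+e\leq2\mu$. So $\mu=k$ again, and $b+c+e=2k$. A monomial is now determined by $(a,e)$. We have $0\leq a\leq\deg P=9k$, and $0\leq e\leq k$ by \eqref{i1}. Hence $h^0(kK)=O(k^2)$.
\end{proof}

For $d=12$ the inequalities do not bound $\mu$, and we look at a different part of the Fourier expansion.

\begin{proposition}\label{twelve}
We have $\kappa(\fc_{12})\leq1$.
\end{proposition}
\begin{proof}
Take $j=0$. As above, $e=0$ and $b+c=2\mu$ for each monomial of $P$. Let $x=(3,1,1,5)$ and $x'=(2,0,1,6)$. These are isotropic, and $(x,x')=4$. Applying Lemma \ref{values} and \eqref{master} to $x+x'=(5,1,2,11)$ gives $\nu_{x+x'}(\phi_\mu s^\mu)=2k$. So $G$ has an exponent $\ell$ with $\ell\cdot x=\ell\cdot x'=k$.

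The solutions of these two equations are $\ell=k\ell_0+\alpha\rho_1+\beta\rho_2$ with $\alpha,\beta\in\ZZ$, where
\[
\ell_0=[2,-1,-9,1],\qquad\rho_1=[1,-1,-2,0],\qquad\rho_2=[2,-1,-10,1].
\]
We have shown that the linear map
\[
G\mapsto\Pi_G(X,Y)=\sum A(k\ell_0+\alpha\rho_1+\beta\rho_2)X^\alpha Y^\beta
\]
is injective on each eigenspace of $\iota$. We find three conditions on $\Pi_G$.

First, $\ell$ pairs with the isotropic vectors $(3,0,1,4)$ and $(0,0,0,1)$ to give $k+\alpha$ and $k+\beta$. So $\Pi_G$ is a polynomial.

Second, let $u=(6,1,3,18)$. It has $(u,u)=-6$ and divisor $6$, and $\sigma_u$ acts on $D(L)$ as $\sigma_w$. So $\sigma_u\in\Gamma$. We have $\sigma_uZ=Z+(\rho\cdot Z)u$, where $\rho=[6,-2,-24,2]$. Composing with translations by $\ZZ u$ shows that $\ee(\rho\cdot Z)=1$ is a union of mirrors. Hence each Laurent polynomial $\sum_iA(\ell+i\rho)T^i$ is divisible by $(1-T)^k$.

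Let $\ell$ be an exponent occurring in $\Pi_G$. As $\rho\cdot x=2$, only powers $i\geq0$ occur in this Laurent polynomial. As $\sigma_u$ sends $i$ to $\ell\cdot u-i$, they also satisfy $i\leq\ell\cdot u$. Thus $k\leq\ell\cdot u=2k-\alpha-\beta$, and $\deg\Pi_G\leq k$.

Third, $S=\la e_1,f_1,x,x'\ra$ is isomorphic to $U\op U(4)$. Write $Z=\tau_1x+\tau_2x'+\xi$ with $\xi\perp x,x'$, so that $\dc_S$ is given by $\xi=0$. The coefficient of $\ee(k\tau_1+k\tau_2)$ in $G$ is
\[
\ee(k\ell_0\cdot\xi)\,\Pi_G\big(\ee(\rho_1\cdot\xi),\ee(\rho_2\cdot\xi)\big).
\]
By Lemma \ref{surfaces}, $\Pi_G$ vanishes to order at least $k$ at $(1,1)$.

Therefore $\Pi_G$ is homogeneous of degree $k$ in $X-1$ and $Y-1$, and $h^0(kK)\leq2(k+1)$.
\end{proof}

\section{A pluricanonical form for $d=13$}\label{13sec}
In this section $d=13$. Let $F_1=F[0;4,2]$, $F_2=F[1;3,3]$ and $F_3=F[3;1,1]$. Let $\Theta_1$ and $\Theta_2$ be the theta blocks of the lists
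\begin{align*}
&(1,\pm1),\ (1,\pm1),\ (1,\pm2),\ (0,1),\ (0,2),\ (0,3),\\
&(1,0),\ (1,0),\ (1,\pm1),\ (1,\pm3),\ (0,1),\ (0,1),\ (0,2),
\end{align*}
where $\pm$ indicates two entries. They have weight $3$, and they are even in $z_1$ and odd in $z_2$.

The \emph{discriminant} of a triple $(n;r_1,r_2)$ is $156n-13r_1^2-3r_2^2$, which is $156$ times its norm. We may always reduce to $0\leq r_1\leq3$ and $0\leq r_2\leq13$. The reduced triples with $n\geq1$ and discriminant at most $0$ are $(4;3,13)$, of discriminant $0$, and those with $r_2$ at least the following value.
\begin{equation}\label{table}
\begin{array}{c|cccc}
r_1&0&1&2&3\\ \hline
n=1&8&7&6&4\\
n=2&11&10&10&9\\
n=3&13&13&12&11
\end{array}
\end{equation}

\begin{lemma}
$\Theta_1$ and $\Theta_2$ are cusp forms.
\end{lemma}
\begin{proof}
Terms with $r_2=13$ vanish by oddness. By \eqref{terms}, the terms with $n=1,2,3$ have $r_1+r_2\leq7,10,13$ in $\Theta_1$ and $r_1+r_2\leq7,11,13$ in $\Theta_2$. The terms of $\Theta_2$ with $n=2$ also have $r_2\leq9$. This excludes every triple in \eqref{table} except $(1;3,4)$. But $n=1$ and $r_1=3$ force $\lambda_i=\frac12$ at the six entries $(1,*)$, and then $r_2\leq3$.
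\end{proof}

Let $E_i=\opn{Lift}(\Theta_i)\in S_3(\Gamma,1)$. We show that $F_1F_2F_3$ has zeros to spare wherever $E_1/E_2$ has a pole.

\begin{lemma}\label{interior}
Let $C\subset\dc_L$ be a component of the divisor of $E_2$. Then some $F_i$ vanishes on $C$. If $C$ is a mirror, then $F_1$ vanishes on $C$ to order at least $2$.
\end{lemma}
\begin{proof}
For $m=8,9$, let $\Psi_m$ be the additive lift of $\eta^{24-3m}\vartheta(z_1)\cdots\vartheta(z_m)$ to $2U\op D_m(-1)$, which is meromorphic for $m=9$. It is a Borcherds product whose divisor is supported on the hyperplanes $\rho^\perp$ with $\rho\in2U\op\ZZ^m(-1)$ and $(\rho,\rho)=-1$. For $m=8$ it is holomorphic and vanishes on all of them. This is due to Gritsenko \cite[\S3]{Gri10} for $m=8$, and to Wang and Williams \cite[Theorem 1.3]{WW} for $m=9$.

A list of length $m$ embeds $L$ in $2U\op D_m(-1)$, by sending $w$ and $v$ to the vectors of first and second coordinates of the $p_i$. Comparing Fourier--Jacobi expansions, $\Psi_m$ restricts to the lift of the theta block.

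Say that the list \emph{represents} $(n;r)$ if $r=\sum\lambda_ip_i$ for some $\lambda\in\ZZ^m$ with $\sum\lambda_i^2=2n+1$. For a triple of discriminant $\Delta<0$, let $H(n;r)$ be the union of the divisors $\ell^\perp$ with
\[
\ell\in\pm r_1w^*\pm r_2v^*+L,\qquad(\ell,\ell)=\Delta/78 .
\]
If $\rho$ has component $\lambda$ in $\ZZ^m$, then its projection $\rho_L\in L^\vee$ has the class and length attached to the triple represented by $\lambda$. Conversely, any $\ell$ with the same class and length as $\rho_L$ is the projection of $\rho+\ell-\rho_L$, which again has square $-1$. Our lists are invariant, up to the signs of their entries, under changing the sign of either coordinate.

It follows that the divisor of $E_2$ lies in the union of the $H(n;r)$ for the reduced triples represented by its list. Likewise $F_i$ vanishes on $H(n;r)$ if its list represents $(n;r)$, and it does so to order at least $2$ if there are two representations.

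For $n=1,2,3$, the triples represented by the list of $\Theta_2$ satisfy
\[
(r_2,\ r_1+r_2,\ 3r_1+2r_2)\leq(8,8,18),\quad(10,11,24),\quad(12,14,30)
\]
respectively, in each coordinate. By \eqref{table}, only the triples below can contribute to the divisor of $E_2$. For each we give a representation by the list of some $F_i$.
\[
\begin{array}{c|c|c|l}
(n;r)&-\Delta&\text{form}&\text{representation of }r\\ \hline
(0;1,0),\ (0;0,1),\ (0;0,2)&13,\,3,\,12&F_1&\text{a repeated entry}\\
(0;1,1)&16&F_2&\text{an entry}\\
(0;1,3)&40&F_3&\text{an entry}\\
(1;0,8)&36&F_2&(0,2)+(0,3)+(0,3)\\
(1;1,7)&4&F_2&(1,1)+(0,3)+(0,3)\\
(1;2,6)&4&F_2&(2,0)+(0,3)+(0,3)\\
(1;3,4)&9&F_2&(2,0)+(1,1)+(0,3)\\
(2;1,10)&1&F_2&(1,1)+(0,3)+(0,3)+(0,2)+(0,1)\\
(3;2,12)&16&F_1&(2,0)+2(0,4)+(0,2)+(0,2)
\end{array}
\]
This proves the first claim.

Let $u^\perp$ be a mirror, with $u\in L$ primitive. The image of $\sigma_u-1$ on $D(L)$ is generated by $2u/(u,u)$, and it has order $3$ or $13$. So $(u,u)=-6$ or $-26$. Hence $H(n;r)$ can contain a mirror only if $-\Delta$ is $13$ or $3$ times a square. This happens only in the first row, which proves the second claim.
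\end{proof}

\begin{lemma}\label{boundary}
Along every boundary divisor, either $F_1$ has order at least $2$ or $E_2$ has order $1$.
\end{lemma}
\begin{proof}
The Jacobi form of $F_1$ is odd in both variables, so its reduced terms have $r_1\in\{1,2\}$ and $1\leq r_2\leq12$. The triples of this kind with discriminant between $1$ and $39$ are
\begin{equation}\label{four}
(1;1,6),\quad(1;2,5),\quad(2;2,9),\quad(3;1,12),
\end{equation}
of discriminants $35,29,17,23$. Put $W=\zeta_1+\zeta_1^{-1}$. By the product formula, the highest powers of $\zeta_2$ in the first three coefficients of $\Theta_2$ are given by
\[
\Theta_2=(W-2)\Big(q\big(\zeta_2^6-(W+2)\zeta_2^5+\cdots\big)-q^2\big(W\zeta_2^9+\cdots\big)+q^3\big(\zeta_2^{12}+\cdots\big)+\cdots\Big).
\]
So $\Theta_2$ has a non-zero coefficient at each triple in \eqref{four}.

The only non-zero isotropic class in $D(L)$ is $(w+v)/2$. Hence a primitive isotropic vector has divisor $1$ or $2$, and every isotropic plane contains one of divisor $1$. Let the boundary divisor be given by a primitive $x\in L_\epsilon$.

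Suppose that $Q(x)\geq1$ and $\nu_x(F_1)=1$. Then $F_1$ has an exponent $\ell$ with $\ell\cdot x=1$. It is primitive, and $0<156\,Q(\ell)\leq39$ because $(\ell\cdot x)^2\geq4Q(\ell)Q(x)$. By Theorem \ref{lift}, $156\,Q(\ell)$ is $35$, $29$, $17$ or $23$. If $\epsilon$ had divisor $2$, then $|D(L_\epsilon)|=39$ and $156\,Q(\ell)$ would be divisible by $4$. So we may take $\epsilon=e_1$. Then $\ell$ corresponds to a triple in \eqref{four}, it is an exponent of $E_2$, and $\nu_x(E_2)=1$.

Suppose that $Q(x)=0$. The divisor depends only on the isotropic plane $\la\epsilon,x\ra$, so we may again take $\epsilon=e_1$. As $\ell$ runs over the vectors with $r\equiv(1,6)\bmod(6,26)$, the number $\ell\cdot x$ runs over $y_1+6y_2+\opn{div}(x)\ZZ$. This set contains $1$, since $y_1$ is odd when $\opn{div}(x)=2$. Choose $\ell$ with $\ell\cdot x=1$. Adding $x$ to $\ell$ increases $Q(\ell)$ by $1$, so we can arrange $Q(\ell)=35/156$. Then $\ell$ is an exponent of $E_2$, and $\nu_x(E_2)=1$.
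\end{proof}

\begin{proposition}\label{thirteen}
We have $\kappa(\fc_{13})\geq2$.
\end{proposition}
\begin{proof}
The function $E_1/E_2$ has finitely many polar divisors on $\overline\fc_{13}$. By Lemmas \ref{interior} and \ref{boundary}, the form $(F_1F_2F_3)^nE_1/E_2$ satisfies the hypotheses of Theorem \ref{extend} with $k=3n$ when $n$ is large. So $F_1/F_2$ and $E_1F_3/(E_2F_2)$ are both ratios of pluricanonical forms. Their restrictions to $s=0$ are ratios of theta blocks, which by \eqref{divpol} equal
\[
-\frac{B\chi}{\delta\psi^2}\qquad\text{and}\qquad\frac{\theta(z_1+2z_2)\theta(z_1-2z_2)\theta(z_2)}{\theta(z_1)^2\theta(3z_2)}=-1-\frac{\delta B}{\psi}.
\]
These are algebraically independent.
\end{proof}

\section{General type results}\label{gtsec}
\begin{thm}\label{main}
The orthogonal modular variety $\fc_d$ is of general type if and only if $d\in\{7,10,11\}$ or $d\geq14$. In the remaining cases,
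\[
\kappa(\fc_d)=\begin{cases}
-\infty&\text{if }d=1,2,3,6,\\
0&\text{if }d=4,5,9,\\
1&\text{if }d=8,12,\\
2&\text{if }d=13,
\end{cases}
\]
and $\fc_d$ is uniruled for $d=1,2,3,6$.
\end{thm}
\begin{proof}
General type follows from Corollary \ref{trick} and Proposition \ref{wt3}, and uniruledness is Proposition \ref{uniruled}. In the other six cases, the lower bounds are Propositions \ref{wt4} and \ref{thirteen}, and the upper bounds are Propositions \ref{upper} and \ref{twelve}.
\end{proof}

\begin{cor}
Every component of the moduli space of fourfolds of generalised Kummer type with a split polarisation of degree $2d$ has the Kodaira dimension given in Theorem \ref{main}.
\end{cor}
\begin{proof}
Each component is an open subset of $\fc_d$.
\end{proof}

\begin{cor}
For $n\geq2$, every component of the moduli space of $2n$-folds of generalised Kummer type with a split polarisation of degree $6$ has Kodaira dimension $\kappa(\fc_{n+1})$. It is of general type if and only if $n\in\{6,9,10\}$ or $n\geq13$.
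\end{cor}
\begin{proof}
The period lattice is $2U\op\la-2(n+1)\ra\op\la-6\ra$. By \cite[Proposition 2.1]{Dawes}, the modular group is that of $\fc_{n+1}$ with the roles of $v$ and $w$ exchanged. By \eqref{pmG}, the two groups have the same quotient.
\end{proof}

\end{document}
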